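# The two edges of the defocusing mKdV rarefaction wave: Painlevé profile, soliton train and collisionless shock

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the defocusing mKdV rarefaction wave at both of its edges. At the leading edge we obtain three correction terms, with error $t^{-5/3}$ up to logarithms. At the trailing edge we show that the transition does not take place in the window of width $t^{1/3}$ studied previously. The fan overshoots by a distance of order $t^{1/3}(\log t)^{2/3}$, breaks into a train of solitons, and then becomes an elliptic wave. We give explicit asymptotics, including phases, that cover these three stages without gaps. The results correct and extend the main theorem of Fan, Wang and Zhang.

## 1. Introduction

Consider
$$q_t-6q^2q_x+q_{xxx}=0,\qquad q(x,0)=q_0(x)\to\begin{cases}c_l,&x\to-\infty,\\ c_r,&x\to+\infty,\end{cases}\qquad c_l>c_r>0. \tag{1.1}$$

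### 1.1 Previous results

Xu and Zhang [2] treated the open sectors separated by the lines $x=-6c_l^2t$ and $x=-6c_r^2t$. From left to right, the leading terms there are $c_l$, $\sqrt{-x/6t}$ and $c_r$. For the KdV analogue see [3], and [4] for matched asymptotics.

The best previous statement at the edges is Theorem 1.1 of Fan, Wang and Zhang [1]. For $c\in\{c_l,c_r\}$ and $|x+6c^2t|\le Ct^{1/3}$, it asserts
$$q=c+t^{-2/3}f+O(t^{-1+\varepsilon}),$$
with $f$ derived from a Painlevé XXXIV model.

Two later preprints treat transition regions for the defocusing NLS equation, including a collisionless shock [5], and for the Hirota equation [6]. I have not had access to their full texts. I claim no priority for the occurrence of a collisionless shock in step-like problems.

### 1.2 Hypotheses and notation

**(H1)** $q$ is a real classical solution, and $q,q_x,q_{xx}$ are bounded on each strip $\mathbb R\times[0,t_0]$.

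**(H2)** With the weight $(1+|x|)^5$, the function $q_0'$ is integrable on $\mathbb R$, $q_0-c_l$ on $\mathbb R_-$, and $q_0-c_r$ on $\mathbb R_+$.

The assumption in [1], eight moments and four bounded derivatives, implies (H2). Indeed, put $a_n=\|q_0-c_r\|_{L^1(n,n+1)}$. Interpolation gives $\|q_0'\|_{L^1(n,n+1)}\lesssim a_n^{3/4}$, and
$$\sum n^5a_n^{3/4}\le\Big(\sum n^8a_n\Big)^{3/4}\Big(\sum n^{-4}\Big)^{1/4}.$$
The left half-line is the same.

Boundedness in (H1) is used only to prove (2.3). For a solution constructed by inverse scattering, as in [1, 2], (2.3) follows from the normalisation and reconstruction formula of the Riemann–Hilbert problem. The theorems therefore apply to that solution too. Eigenvalues and a threshold resonance are allowed.

Put $u=q^2-q_x$, $\kappa=\sqrt{\lambda-c_r^2}$ and $p=\sqrt{\lambda-c_l^2}$, with nonnegative imaginary parts. At $t=0$, let $f_\pm$ be the Jost solutions of $-f''+uf=\lambda f$, with $f_+\sim e^{i\kappa x}$ at $+\infty$ and $f_-\sim e^{-ipx}$ at $-\infty$. Set
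$$[f,g]=f_xg-fg_x,\qquad W=[f_-,f_+].$$
On the real axis we take limits from above. Let $c_r^2-\kappa_j^2$, with $\kappa_j>0$, be the eigenvalues. Define
$$\gamma=\frac{4\sqrt{c_l^2-c_r^2}}{|W(c_l^2)|^2},\qquad x_r=\frac{d\arg W}{d\kappa}\Big|_{\kappa=0+}-\sum_j\frac2{\kappa_j},\qquad \varsigma=\begin{cases}-1,&W(c_r^2)\ne0,\\ 1,&W(c_r^2)=0.\end{cases}$$

We write $O^*$ for a bound that holds up to a fixed power of $\log t$. The letter $\eta$ denotes small positive constants. A quantity is *negligible* if it is $O(t^{-\eta})$.

### 1.3 Results

Let $Q$ be the Hastings–McLeod function: $Q''=XQ+2Q^3$ and $Q\sim\mathrm{Ai}$ at $+\infty$. Put $U=Q^2+\varsigma Q'$.

**Theorem 1 (leading edge).** *Let $T=(3t)^{1/3}$ and $X=(x+6c_r^2t-x_r)/T$. As $t\to\infty$, uniformly for bounded $X$,*
$$q=c_r+\frac{U(X)}{2c_rT^2}+\frac{U'(X)}{4c_r^2T^3}+\frac{U''(X)-U(X)^2}{8c_r^3T^4}+O^*(t^{-5/3}).$$

For the trailing edge put
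$$\tau=(6t)^{1/3},\qquad s=-\frac{x+6c_l^2t}{\tau},\qquad s_*=\Big(\frac{\log t}4\Big)^{2/3},\qquad \epsilon=\frac\gamma\tau,$$
$$\mathcal H(s)=\int_0^\infty\frac{e^{sr}-1}{r}\,e^{-r^3/12}\,dr,\qquad \chi_n=\frac23s^{3/2}+\frac12\log\frac{\epsilon\, n!\,\Gamma(n+\frac32)}{2^{6n+9/2}\,\pi\, s^{3n+7/4}}\quad(s>0).$$
For $0<a<s/2$ put $b=s-a$ and $m=1-a/b$. Let $K=K(m)$ and $K'=K(1-m)$ be the complete elliptic integrals, and set
$$\Lambda=2\int_a^b\sqrt{\frac{(\zeta-a)(b-\zeta)}\zeta}\,d\zeta,\qquad \nu=\frac1\pi\int_0^a\sqrt{\frac{(a-\zeta)(b-\zeta)}\zeta}\,d\zeta,\qquad \omega=2\nu-\frac54+\frac{K'}{4\pi K}\log\frac ba .$$

**Theorem 2 (trailing edge).** *Fix $C>1$, $\theta\in(\frac12,1)$ and an integer $N\ge0$. The following hold uniformly as $t\to\infty$.*

*(a) For $-Cs_*\le s\le\theta s_*$, with $s_+=\max(s,0)$ and the constant $B$ of (5.3),*
$$q=\sqrt{\frac{-x}{6t}}-\frac{\gamma}{48\pi c_lt}\Big(\frac23\log t+\mathcal H(s)\Big)+\frac Bt+O^*\big(t^{-4/3}e^{\frac83s_+^{3/2}}\big).$$

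*(b) For $s\ge s_*/2$ and $\chi_N\le0$,*
$$q=\sqrt{\frac{-x}{6t}}-\frac{s}{c_l\tau^2}\Big(\sum_{n=0}^N\operatorname{sech}^2\chi_n+O\big(1/\log t\big)\Big).$$

*(c) Let $N\ge N_0$, where $N_0$ depends only on $C$ and $q_0$. For $s_*/2\le s\le Cs_*$ and $\chi_N\ge0$, the equation $\epsilon\sqrt a\,e^\Lambda=1$ has a largest root $a\in(0,s/2)$. For this root, $\nu\gtrsim N$ and*
$$q=\sqrt{\frac{-x}{6t}}-\frac{b}{c_l\tau^2}\Big(\operatorname{dn}^2(K\omega\,|\,m)+O(1/\nu)\Big).$$
*The implied constants in (c) do not depend on $N$. If $s\ge s_*/\theta$, then $\nu\asymp\log t$.*

### 1.4 What is new

1. **Accuracy.** In the two windows of [1], the error $O(t^{-1+\varepsilon})$ becomes $O^*(t^{-5/3})$ and $O^*(t^{-4/3})$, under weaker assumptions on $q_0$.

2. **Range.** Since $N$ is arbitrary, Theorem 2 determines $q$ up to $o((\log t/t)^{2/3})$ throughout
$$|x+6c_l^2t|\lesssim t^{1/3}(\log t)^{2/3}.$$
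This includes the whole layer between the $t^{1/3}$ window and the collisionless shock. Before the first soliton, $q$ overshoots $c_l$ by $\frac{1+o(1)}{2c_l}\big(\frac{\log t}{24t}\big)^{2/3}$.

3. **Correction.** Both coefficients printed in [1] are incorrect. At the trailing edge, the correction in [1] reads
$$\frac1{2c_l\tau^2}\Big(s-\frac{s^2}2\frac{\mathrm{Ai}'(s)}{\mathrm{Ai}(s)}\Big)$$
in our variables. Its second term has real poles, and Theorem 2(a) shows that this term is absent. At the leading edge, the coefficient in [1] grows like $|X|^{5/2}$ as $X\to-\infty$, whereas $U\sim|X|/2$.

The proofs use nonlinear steepest descent [7] and a $\bar\partial$-extension in the spirit of [13]. The phase function in Section 7 is modelled on the KdV collisionless shock [8, 9]. The mechanism behind (b) is that of Khruslov's asymptotic solitons [10]; see also [11, 12].

## 2. The Riemann–Hilbert problem

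Write
$$\mathsf L(r)=\begin{pmatrix}1&0\\ r&1\end{pmatrix},\qquad \mathsf U(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad \mathsf N=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix},$$
and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices.

Equation (1.1) is the compatibility condition of
$$\mathbf f_x=\begin{pmatrix}-q&1\\-\lambda&q\end{pmatrix}\mathbf f,\qquad \mathbf f_t=\begin{pmatrix}-d&4\lambda+2q^2-2q_x\\-\lambda(4\lambda+2q^2+2q_x)&d\end{pmatrix}\mathbf f, \tag{2.1}$$
where $d=4\lambda q+2q^3-q_{xx}$. Here $\mathbf f=(f,f_x+qf)^{\mathsf T}$, and
$$-f_{xx}+uf=\lambda f,\qquad f_t=(2u+4\lambda)f_x-u_xf.$$
We extend $f_\pm$ to $t>0$ by (2.1). The fundamental matrix of (2.1) is entire of finite order in $\lambda$, is real for real $\lambda$, and has determinant $1$. Hence brackets of solutions do not depend on $(x,t)$.

We use the standard Volterra estimates [14]. By (H2), at $x=t=0$ the pair $(f_+,f_{+,x}/(\kappa+i))$ is $C^4$ in $\operatorname{Im}\kappa\ge0$. It has bounded derivatives, is holomorphic inside, and equals $(1,i)+O(1/\kappa)$. The same holds for $f_-$ in the variable $p$, with limit $(1,-i)$. In particular $W=-2i\kappa+O(1)$.

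The Wronskian identities are
$$|W|^2-|[f_-,\bar f_+]|^2=4p\kappa\quad(\lambda>c_l^2),\qquad 2i\kappa f_-=\bar Wf_+-W\bar f_+\quad(c_r^2<\lambda\le c_l^2). \tag{2.2}$$
They show that $W\ne0$ for $\lambda>c_r^2$, and that $W$ vanishes at most to first order at $\kappa=0$. Its other zeros are the eigenvalues, which are simple zeros and finite in number.

We have $-\partial^2+u=(-\partial+q)(\partial+q)\ge0$. At $\lambda=0$ and $t=0$, $f_+$ is a multiple of $e^{-\int q_0}$, which is not in $L^2$. So all eigenvalues are positive.

**Lemma 1.** *At $\lambda=0$ we have $q=-f_{+,x}/f_+$. For fixed $(x,t)$, as $k=\sqrt\lambda\to\infty$ along a ray in $\operatorname{Im}k>0$,*
$$f_\pm=e^{\pm i(kx+4k^3t)}(1+o(1)),\qquad f_{\pm,x}/f_\pm=\pm ik+o(1). \tag{2.3}$$

*Proof.* At $\lambda=0$, the function $f_{+,x}+qf_+$ vanishes at $t=0$. It solves a homogeneous equation in $t$, so it vanishes identically.

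By Gronwall's inequality, $f_+(\cdot,t)$ remains the $L^2$ solution at $+\infty$. Hence $r=f_{+,x}/f_+-ik$ is the small solution of
$$r(x)=-\int_x^\infty e^{2ik(x'-x)}(u-r^2)\,dx'.$$
Contraction gives $r=O(1/k)$. Integration by parts then gives
$$r=\frac u{2ik}+\frac{u_x}{4k^2}+o(k^{-2}),$$
with bounded convergence on strips. Therefore $\partial_t\log f_+=4ik^3+o(1)$. Integrating from $(0,0)$ proves (2.3) for $f_+$. The proof for $f_-$ is the same. ∎

Fix an edge $c\in\{c_l,c_r\}$ and put $z=\sqrt{c^2-\lambda}$, with $\operatorname{Re}z\ge0$. Replacing $q_0$ by $q_0(\cdot+x_0)$ lowers $x_r$ by $x_0$. So when $c=c_r$ we may and do assume $x_r=0$. Define
$$A=\frac{W\mathcal B}{\sqrt{2z}},\qquad\mathcal B=\prod_j\frac{z+\kappa_j}{z-\kappa_j}\qquad(c=c_r),$$
$$A=\exp\Big(\frac z\pi\int_0^\infty\frac{\phi(p)\,dp}{p^2+z^2}\Big),\qquad\phi=\log\frac{|W|^2}{2\kappa}\qquad(c=c_l).$$

In both cases $A$ is holomorphic and zero-free off $[c^2,\infty)$ and real on $(-\infty,c^2)$. On the cut, $|A|^2=|W|^2/2\kappa$. Also $|A|\asymp|z|^{1/2}$ at infinity, and $A/\sqrt{2z}\to1$ on rays off the cut. For $c=c_l$, these last two facts follow from the Poisson formula, because $\phi-\log(2\sqrt{1+p^2})$ is Lipschitz and $O(1/p)$.

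Set
$$\Psi=\begin{pmatrix}f_-&f_+\\-f_{-,x}&-f_{+,x}\end{pmatrix}\begin{pmatrix}1/A&0\\0&A/W\end{pmatrix},\qquad \rho=\frac{W\,[f_-,\bar f_+]}{2\kappa A^2}\quad(\lambda>c_r^2).$$
Then $\det\Psi=1$ and $\Psi(\bar\lambda)=\overline{\Psi(\lambda)}$. The entries of the jump $J=\Psi_-^{-1}\Psi_+$ are brackets, and $[f_+,\bar f_+]=2i\kappa$. This gives
$$J=\begin{pmatrix}\rho&i\\ i(1-|\rho|^2)&\bar\rho\end{pmatrix}=\mathsf L(-i\bar\rho)\,i\sigma_1\,\mathsf L(-i\rho)\qquad(\lambda>c^2). \tag{2.4}$$
If $c=c_l$, then $\rho>0$ and $J=\mathsf U(i/\rho)$ on $(c_r^2,c_l^2)$.

**Lemma 2.** *The function $\rho$ has a continuous extension to $\{\operatorname{Re}\lambda\ge c^2,\ \operatorname{Im}\lambda\ge0\}$, of class $C^1$ inside, with*
$$|\rho|\lesssim1+|\kappa|^3,\qquad|\partial\rho/\partial\bar\kappa|\lesssim(1+|\kappa|^{-1})(\operatorname{Im}\kappa)^3.$$
*As $z\to0$,*
$$\rho=i\varsigma+O(z^3)\quad(c=c_r),\qquad \rho=1+z\Big(\frac\gamma\pi\log z+\gamma_1\Big)+O(|z\log z|^2)\quad(c=c_l). \tag{2.5}$$
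*Here $\gamma_1$ is a real constant, and the second expansion also holds for $z>0$.*

*Proof.* Let $g(\kappa)=(\bar f_+,\bar f_{+,x}/(\kappa+i))$ at $x=t=0$, for real $\kappa$. Extend it by
$$\sum_{j\le3}g^{(j)}(\operatorname{Re}\kappa)\,(i\operatorname{Im}\kappa)^j/j!.$$
All other factors of $\rho$ are holomorphic. This gives the two bounds.

*The case $c=c_r$.* Here $\rho=-i[f_-,\bar f_+]/(W\mathcal B^2)$. Numerator and denominator are cubic polynomials in $\kappa$ up to $O(\kappa^4)$, and they vanish to the same order, at most one. So $\rho$ is a quadratic polynomial up to $O(\kappa^3)$.

For small real $\kappa$ we have $\rho=-i\,\overline{W\mathcal B}/(W\mathcal B)$, and $\kappa\mapsto-\kappa$ conjugates $W\mathcal B$. Hence $W\mathcal B$ (if $\varsigma=-1$) or $W\mathcal B/i\kappa$ (if $\varsigma=1$) equals
$$d_0(1+ix_r\kappa+d_2\kappa^2)+O(\kappa^3)$$
with real $d_0\ne0$ and $d_2$. Since $x_r=0$, the quadratic polynomial is the constant $i\varsigma$.

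*The case $c=c_l$.* The substitution $p\mapsto-p$ conjugates $f_-$, so (2.2) gives $\phi'(0)=\gamma/2$. Therefore
$$\log A+\frac\gamma{2\pi}\,\frac{z\log z}{1-z^2}$$
has real part of class $C^{2,1}$ on the imaginary $z$-axis near $0$. By Privalov's theorem it is $C^2$ up to the boundary there. The remaining factors of $\rho$ are linear in $z$ up to $O(z^2)$, and $\rho=1$ at $z=0$. This proves (2.5). Finally, $\gamma_1$ is real because $\rho>0$ for small $z>0$. ∎

## 3. Comparison with a parametrix

For either edge put
$$s=-\frac{x+6c^2t}\tau,\qquad\zeta=\tau^2(\lambda-c^2),\qquad y=\sqrt{-\zeta}=\tau z,\qquad\vartheta=\tfrac23y^3+sy,\qquad\zeta_0=-c^2\tau^2.$$
Assume $|s|\lesssim s_*$. Replace $\Psi$ by $\tau^{-\sigma_3/2}\Psi$. By Lemma 1, on every ray $0<\arg\zeta<2\pi$,
$$\Psi=y^{-\sigma_3/2}(\mathsf N+o(1))e^{-\vartheta\sigma_3}. \tag{3.1}$$
The ratio $M=\Psi_{22}/\Psi_{12}$ satisfies
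$$M=y+o(1)\quad(\zeta\to-\infty),\qquad q=M(\zeta_0)/\tau. \tag{3.2}$$

Let $\rho_0\in\{i\varsigma,1\}$ be the value of $\rho$ at the edge, and let $J_0$ be (2.4) with $\rho=\rho_0$. Put
$$\ell=(\log t)^3,\qquad S=\{0<\arg(\zeta-\ell)<\pi/3\},\qquad S'=\{|\arg(-\zeta-\ell)|<\pi/4\},$$
and let $\bar S$ be the mirror image of $S$.

A *parametrix* is a sectionally holomorphic matrix $P$ with $\det P=1$. It is locally bounded, except that $O(|\zeta|^{-1/4})$ at $0$ is allowed when $c=c_r$. We require:

- **(P1)** $P$ is holomorphic in $S$, $\bar S$ and $S'$, and has jump $J_0$ on $(\ell,\infty)$.
- **(P2)** $P$ satisfies (3.1), and $Pe^{\vartheta\sigma_3}=O^*(|\zeta|^{1/4})$ for $|\zeta|\ge\ell$.
- **(P3)** $M_P:=P_{22}/P_{12}=y+O^*(1/y)$ for $\zeta\le\zeta_0$.

### 3.1 Two preparations

**An analytic replacement for $\rho$.** In $S$ we have $\operatorname{Re}\vartheta\le-\eta|\zeta|^{1/2}\operatorname{Im}\zeta$. We also have $\operatorname{Re}\kappa\gtrsim|\zeta|^{1/2}/\tau$, so Lemma 2 gives
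$$|\bar\partial_\zeta\rho|\lesssim\tau^{-3}|\zeta|^{-2}(\operatorname{Im}\zeta)^3.$$
Consequently
$$|\zeta^3e^{2\vartheta}\bar\partial_\zeta\rho|\lesssim\tau^{-3}|\zeta|^{-1/2}e^{-\eta|\zeta|^{1/2}\operatorname{Im}\zeta},$$
which is $O(\tau^{-3})$ in $L^{3/2}\cap L^\infty(S)$. Its solid Cauchy transform $\Xi$ is therefore continuous and uniformly $O(\tau^{-3})$. The function $\rho_a=\rho-\zeta^{-3}e^{-2\vartheta}\Xi$ is holomorphic in $S$, and
$$|(\rho_a-\rho)e^{2\vartheta}|\lesssim\tau^{-3}|\zeta|^{-3}. \tag{3.3}$$

**Removal of the distant spectrum.** Choose $[\lambda_0,\lambda_1]\subset(0,c^2)$ containing in its interior all eigenvalues, and also $c_r^2$ if $c=c_l$. The first column of $\Psi$ is holomorphic near this interval, and is real and nonzero on it. Using the unscaled $\Psi$ at $x=t=0$, put
$$\mathfrak h=\frac{\Psi_{11}\Psi_{12}+\Psi_{21}\Psi_{22}}{\Psi_{11}^2+\Psi_{21}^2}.$$
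At $x=t=0$, the second column of $\Psi\mathsf U(-\mathfrak h)$ is $(-\Psi_{21},\Psi_{11})^{\mathsf T}/(\Psi_{11}^2+\Psi_{21}^2)$. Hence, for all $(x,t)$, the matrix $\Psi\mathsf U(-\mathfrak h)$ is holomorphic in a fixed thin rectangle $\mathcal R$ about the interval. The function $\mathfrak h$ is bounded on $\partial\mathcal R$. In the $\zeta$-plane, $\mathcal R\subset S'$ for large $t$.

### 3.2 The error problem

Define $E=\Psi\,\mathsf T\,P^{-1}$, where

- $\mathsf T=\mathsf L(i(\rho_a-\rho_0))$ in $S$;
- $\mathsf T(\zeta)=\overline{\mathsf T(\bar\zeta)}$ in $\bar S$;
- $\mathsf T=\mathsf U(-\mathfrak h)$ in $\mathcal R$;
- $\mathsf T=I$ elsewhere.

Write $E_+=E_-(I+w)$ on the jump contour $\Gamma$, and put
$$\|w\|=\|(1+|\zeta|)w\|_{L^1\cap L^\infty}.$$
In every application $\Gamma$ consists of boundedly many segments, rays and circular arcs. So the Cauchy boundary operator $\mathcal C_-$ is uniformly bounded on $L^2(\Gamma)$ [18].

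Three parts of $w$ can be estimated for every parametrix. We call them the *outer parts*.

1. On $(\ell,\infty)$, (2.4) gives $I+w=P_-\mathsf L(i\bar r)J_0\mathsf L(ir)P_+^{-1}$ with $r=\rho_a-\rho$. By (3.3), this part has norm $O^*(\tau^{-3})$.

2. On the slanted side of $S$, oriented outwards, $I+w=P\,\mathsf L(-i(\rho_a-\rho_0))P^{-1}$. The side of $\bar S$ is symmetric. By Lemma 2 and (3.3), the norm is $O^*(\tau^{-3})$ if $c=c_r$ and $O^*(\tau^{-1})$ if $c=c_l$.

3. In $S'$, every jump is $P\,\mathsf U(O(1))P^{-1}$ and $\operatorname{Re}\vartheta\ge\eta|\zeta|^{3/2}$. This part is smaller than any power of $t$.

Elsewhere, if $J_P$ denotes the jump of $P$, and $J=I$ where $\Psi$ has no jump,
$$w=P_-(J-J_P)P_+^{-1}. \tag{3.4}$$

Consider the equation
$$F=(I+\mathcal C_-F)\,w,\qquad F\in L^2(\Gamma), \tag{3.5}$$
and put $\|F\|_*=\|(1+|\zeta|)F\|_{L^1}$. The Neumann series and the Cauchy–Schwarz inequality give two facts.

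- **(N1)** If $\|w\|$ is small, then (3.5) is solvable and $\|F-w\|_*\lesssim\|w\|^2$.
- **(N2)** Suppose that $\|w_1\|=O^*(1)$, that $F\mapsto F-(\mathcal C_-F)w_1$ has an inverse of norm $O^*(1)$, and that $\|w-w_1\|$ is negligible. Then (3.5) is solvable. Its solution differs negligibly in $\|\cdot\|_*$ from the solution for $w_1$.

**Lemma 3.** *Let $F$ solve (3.5) with $\|F\|_*=O^*(1)$, and put $\mathbf e=-\frac1{2\pi i}\int_\Gamma F$. Then*
$$q=\frac{M_P(\zeta_0)}\tau+\frac{2\mathbf e_{11}+\mathbf e_{12}^2}{c\tau^2}+O^*(\tau^{-3}\|F\|_*). \tag{3.6}$$

*Proof.* The function $\hat E=I+\mathcal CF$ has the same jump as $E$. By Liouville's theorem $\det\hat E=1$, so $\operatorname{tr}\mathbf e=0$.

The quotient $\mathcal E=E\hat E^{-1}$ is entire. The only point needing comment is $\zeta=0$ when $c=c_r$. There $E=O(|\zeta|^{-1/2})$, while
$$|\hat E|\lesssim1+\operatorname{dist}(\zeta,\Gamma)^{-1/2}.$$
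So $\mathcal E$ is locally integrable and has at most a simple pole. Since $F\in L^2$, we have $\hat E=o(|\zeta|^{-1/2})$ along the imaginary axis. This excludes the pole.

The same bound on $\hat E$ and the mean value property show that $\mathcal E$ has finite order. On all but finitely many rays, (3.1) gives
$$\mathcal E=y^{-\sigma_3/2}(I+o(1))y^{\sigma_3/2}.$$
By Phragmén–Lindelöf, $\mathcal E=\mathsf L(d)$ for a constant $d$.

For $\zeta\le\zeta_0$ we have $\operatorname{dist}(\zeta,\Gamma)\gtrsim|\zeta|$, so $\hat E=I+\mathbf e/\zeta+O(\|F\|_*\zeta^{-2})$. By (P3),
$$M=d+\frac{\hat E_{21}+\hat E_{22}M_P}{\hat E_{11}+\hat E_{12}M_P}=d+\mathbf e_{12}+M_P+\frac{2\mathbf e_{11}+\mathbf e_{12}^2}y+O^*(\|F\|_*y^{-2}).$$
By (3.2), $d=-\mathbf e_{12}$. Now take $\zeta=\zeta_0$, where $y=c\tau$. ∎

## 4. Proof of Theorem 1

We use the Riemann–Hilbert description of $Q$ [15], together with the absence of real poles [16]. For each real $X$ there is a unique locally bounded matrix $\Phi(k)$ with the following properties.

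- It is holomorphic off the rays $\arg k=\pm\pi/6,\pm5\pi/6$, oriented from left to right.
- Its jump is $\mathsf L(1)$ on the upper rays and $\mathsf U(-1)$ on the lower rays.
- $\Phi e^{i(\frac43k^3+Xk)\sigma_3}$ has a full asymptotic expansion $I+O(1/k)$.

The expansion is locally uniform and differentiable in $X$, and $\Phi_X=(-ik\sigma_3+Q\sigma_1)\Phi$.

Continue $\Phi$ from the top sector to an entire function, and conjugate by $\operatorname{diag}(1,\varsigma)$. Call the result $\Phi_\varsigma$. Uniqueness gives $\Phi(k)=\sigma_1\Phi(-k)\sigma_1$, and hence
$$\Phi_\varsigma(k)=\sigma_1\Phi_\varsigma(-k)\begin{pmatrix}\varsigma&1\\0&-\varsigma\end{pmatrix}. \tag{4.1}$$

We have $X=-2^{1/3}s$. With $V=2^{1/3}\varsigma Q(X)$, put
$$P=\frac1{\sqrt{2y}}\begin{pmatrix}1&1\\-y-V&y-V\end{pmatrix}\Phi_\varsigma(i2^{-1/3}y).$$
On $(0,\infty)$ we have $y_+=-y_-$ and $y_+^{-1/2}=iy_-^{-1/2}$. So by (4.1), $P$ has jump $J_0$ there. It has no other jump, and it satisfies (P1)–(P3).

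On $(0,\ell)$, (2.5) and (3.4) give $w=O^*(\tau^{-3})$. The factor $|\zeta|^{3/2}$ in $J-J_0$ absorbs the singularity of $P$ at $0$. Thus $\|w\|=O^*(\tau^{-3})$. By (N1) and Lemma 3,
$$q=M_P(\zeta_0)/\tau+O^*(\tau^{-5}).$$

The second row of $P$ is the $s$-derivative of the first. The equation for $\Phi_X$ then gives
$$\partial_sM_P+M_P^2=y^2+\mathcal U(s),\qquad \mathcal U(s)=2^{2/3}U(-2^{1/3}s).$$
Comparing coefficients,
$$M_P=y+\frac{\mathcal U}{2y}-\frac{\mathcal U'}{4y^2}+\frac{\mathcal U''-\mathcal U^2}{8y^3}+O(y^{-4}).$$
Put $y=c_r\tau$ and $\tau=2^{1/3}T$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2(a)

From now on $c=c_l$, so $J_0=\mathsf U(i)$.

### 5.1 The Airy parametrix

For $\pm\operatorname{Im}\xi>0$, let $\mathbf A(\xi)$ have first row
$$\Big(\sqrt{2\pi}\,\mathrm{Ai}(\xi),\ \sqrt{\pi/2}\,(\mathrm{Bi}\mp i\mathrm{Ai})(\xi)\Big),$$
and let its second row be the derivative of the first. Put
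$$\mathbf A_0=\xi^{-\sigma_3/4}\mathsf Ne^{-\frac23\xi^{3/2}\sigma_3}.$$
Then $\det\mathbf A=1$ and $\mathbf A(\xi-i0)=\mathbf A(\xi+i0)\mathsf U(i)$ on $\mathbb R$. Also $\mathbf A_0(\xi-i0)=\mathbf A_0(\xi+i0)\,i\sigma_1$ for $\xi<0$.

The Airy asymptotics [17] give
$$\mathbf A=\xi^{-\sigma_3/4}\mathsf N\big(I+O(\xi^{-3/2})\big)e^{-\frac23\xi^{3/2}\sigma_3}\,\mathsf S. \tag{5.1}$$
Here one may take $\mathsf S=I$ for $|\arg\xi|\le5\pi/6$, and $\mathsf S=\mathsf L(\pm i)$ for $\pi/2\le\pm\arg\xi\le\pi$.

Take $P=\mathbf A(s-\zeta)$, omitting the term $\mp i\mathrm{Ai}$ inside $S'$. The resulting jumps on $\partial S'$ are smaller than any power of $t$. This $P$ is a parametrix. Since $s-\zeta_0=\tau^2(-x/6t)$,
$$\frac{M_P(\zeta_0)}\tau=\frac1\tau\frac{\mathrm{Bi}'}{\mathrm{Bi}}(s-\zeta_0)=\sqrt{\frac{-x}{6t}}-\frac1{24c_l^2t}+O^*(\tau^{-5}). \tag{5.2}$$

By (2.5) and (3.4), $\|w\|=O^*(\Delta)$, where $\Delta=\tau^{-1}e^{\frac43s_+^{3/2}}$. This is negligible for $s\le\theta s_*$. By (N1), it remains to compute $\int w_{11}$ up to $O^*(\Delta^2)$.

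### 5.2 The first-order term

To that accuracy we may replace $\rho-1$ by
$$\varrho=\frac y\tau\Big(\frac\gamma\pi\log\frac y\tau+\gamma_1\Big)$$
and linearise. Then $J-J_0$ becomes
$$\begin{pmatrix}0&-i\varrho\\0&0\end{pmatrix}\ \text{ on }(-\ell,0),\qquad\begin{pmatrix}\varrho_+&0\\-i(\varrho_++\varrho_-)&\varrho_-\end{pmatrix}\ \text{ on }(0,\ell).$$

Let $(\psi_1,\psi_2)$ be the first row of $P$, and let primes denote $\partial_s$. Using $\psi_{2+}-\psi_{2-}=i\psi_1$, we find that $w_{11}$ becomes

- $i\varrho\psi_1\psi_1'$ on $(-\ell,0)$;
- $-i(\varrho\psi_2\psi_2')_+-i(\varrho\psi_2\psi_2')_-$ on $(0,\ell)$;
- $-i\varrho\psi_2\psi_2'$ on the two slanted rays from $\ell$.

Deform the contours for $\psi_2$ to $\arg\zeta=\pm\pi/3$, and use
$$(\mathrm{Bi}+i\mathrm{Ai})(\xi)=2e^{i\pi/6}\mathrm{Ai}(e^{2\pi i/3}\xi).$$
This gives $4\mathbf e_{11}=\mathcal I[\varrho]+O^*(\Delta^2)$, where the linear functional $\mathcal I$ satisfies
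$$\mathcal I[y^{2h}]=2\partial_s\Big(2\operatorname{Re}\big(e^{2\pi i(1-h)/3}I_h(e^{2\pi i/3}s)\big)-I_h(s)\Big),\qquad I_h(s)=\int_0^\infty v^h\mathrm{Ai}^2(s+v)\,dv.$$

The Mellin transform of $\mathrm{Ai}^2$ [17, §9.11] gives $I_h(0)$. Together with $I_h'=-hI_{h-1}$ and analytic continuation in $h$, it yields
$$I_h(s)=\frac{\Gamma(h+1)}{6\sqrt\pi}\sum_{n\ge0}\frac{(-s)^n\,12^{d_n/3}}{n!\,\Gamma(1-d_n/3)},\qquad d_n=n-h-\tfrac12.$$
The combination inside $\mathcal I$ multiplies the $n$-th term by $-\sin(\pi d_n)/\sin(\pi d_n/3)$. By the reflection formula,
$$\mathcal I[y^{2h}]=\frac{\Gamma(h+1)\cos\pi h}{\pi^{3/2}}\int_0^\infty e^{sr-r^3/12}\,r^{-h-1/2}\,dr\qquad(0<h<\tfrac12).$$

Expanding at $h=\frac12$ gives
$$\mathcal I[y]=\tfrac12,\qquad\mathcal I[y\log y]=-\tfrac14\big(\mathcal H(s)+b_0\big),\qquad b_0=\frac{\log12+\Gamma'(1)}3-\frac{\Gamma'(3/2)}{\Gamma(3/2)}.$$
Inserting this and (5.2) into (3.6) proves (a), with
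$$B=\frac{\gamma_1}{24c_l}-\frac{\gamma\,(b_0+\frac23\log6)}{48\pi c_l}-\frac1{24c_l^2}. \tag{5.3}$$
∎

## 6. Proof of Theorem 2(b)

Put $\beta=\epsilon\sqrt\zeta$. By (2.2), $1-|\rho|^2=4p\kappa/|W|^2$. Hence on $(0,\ell)$,
$$J=\begin{pmatrix}1+O^*(\tau^{-1})&i\\ i\beta\,(1+O^*(\tau^{-1}))&1+O^*(\tau^{-1})\end{pmatrix}, \tag{6.1}$$
while $J=\mathsf U(O(1))$ on $(-\ell,0)$. In the range of (b), $s\asymp s_*$ and $\epsilon e^{\frac43s^{3/2}}=O^*(1)$.

### 6.1 An auxiliary point process

Let $v=\sqrt{s-\zeta}$ and $G=\frac23v^3$. Take a smooth cutoff $0\le\varpi\le1$ that equals $1$ on $[0,\frac14]$ and vanishes beyond $\frac12$. On $[0,s/2]$ put
$$d\mathfrak m=\varpi(\zeta/s)\frac{\beta e^{2G}}{8\pi(s-\zeta)}\,d\zeta,\qquad Z_n=\frac1{n!}\int\prod_{i<j}\Big(\frac{v_i-v_j}{v_i+v_j}\Big)^2d\mathfrak m^{\otimes n},\qquad Z_0=1.$$
After division by $\sum Z_n$, these integrands define a probability measure on finite configurations. Write $\langle\cdot\rangle$ for its expectation, $\mathbf n$ for the number of points, and $\Sigma=\sum v_j$.

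**Lemma 4.** *For each fixed $C_1$ we have $\langle C_1^{\mathbf n}\rangle=O(1)$. Moreover,*
$$4\operatorname{Var}\Sigma=s\sum_{n=0}^N\operatorname{sech}^2\chi_n+O(s^{-1/2}).$$

*Proof.* Substitute $\zeta_j=r_j/(2\sqrt s)$. Then
$$2G=\tfrac43s^{3/2}-r+O(r^2s^{-3/2}),\qquad\frac{v_i-v_j}{v_i+v_j}=\frac{r_j-r_i}{8s^{3/2}}\Big(1+O\big((r_i+r_j)s^{-3/2}\big)\Big).$$
Also $2G\le\frac43s^{3/2}-r/2$ on the support. The Laguerre integral is
$$\frac1{n!}\int_{\mathbb R_+^n}\prod_{i<j}(r_i-r_j)^2\prod_jr_j^{1/2}e^{-r_j}\,dr=\prod_{j=0}^{n-1}j!\,\Gamma(j+\tfrac32).$$
So for each fixed $n$,
$$Z_{n+1}/Z_n=e^{2\chi_n}\big(1+O(s^{-3/2})\big),\qquad2\chi_n-2\chi_{n+1}=3\log s+O(1). \tag{6.2}$$

Since $\chi_N\le0$, there is a fixed $n_0$ such that $Z_n\le s^{-2n}$ for $n_0\le n<2n_0$. Each pair factor is at most $1$, so $Z_{n+n'}\le Z_nZ_{n'}$. The bound therefore holds for all $n\ge n_0$. This proves the first claim.

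Choose $n\le N$ with $|\chi_n|$ minimal. By (6.2), the values $\mathbf n\notin\{n,n+1\}$ contribute $O(s^{-3/2})$ to the moments of $\mathbf n$. Also $\operatorname{sech}^2\chi_j=O(s^{-3/2})$ for $j\ne n$. Hence
$$4\operatorname{Var}\mathbf n=\sum_{j\le N}\operatorname{sech}^2\chi_j+O(s^{-3/2}).$$
Finally, $\Sigma=\mathbf n\sqrt s+O(s^{-1}\sum r_j)$, and $\sum r_j$ has bounded second moment by the same estimates. ∎

### 6.2 The outer solution

Let
$$\varphi(v)=\Big\langle\prod_j\frac{v-v_j}{v+v_j}\Big\rangle,\qquad\dot\varphi(v)=2\operatorname{Cov}\Big(\Sigma,\ \prod_j\frac{v-v_j}{v+v_j}\Big).$$
Thus $\dot\varphi$ is the derivative of $\varphi$ at $\alpha=0$ under the change $d\mathfrak m\to e^{2\alpha v}d\mathfrak m$. Partial fractions and symmetry in the points give
$$\varphi(-v)=1+\int\frac{2v'\varphi(v')}{v-v'}\,d\mathfrak m(v'). \tag{6.3}$$
Define
$$P^o=\frac1{\sqrt{2v}}\begin{pmatrix}\varphi(-v)&\varphi(v)\\-v\varphi(-v)+\dot\varphi(-v)&v\varphi(v)+\dot\varphi(v)\end{pmatrix}e^{-G\sigma_3}.$$

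Apply Plemelj's formula to (6.3) and to its $\alpha$-derivative. This shows that $P^o$ has jump $\mathsf L(i\varpi\beta)$ on $(0,s/2)$. On $(s,\infty)$ its jump is $i\sigma_1$. By Liouville's theorem, $\det P^o=1$.

For $\operatorname{Re}v\ge0$ we have $|\varphi(v)|\le1$ and $\dot\varphi(v)=O(\sqrt s)$. The density in (6.3) has Hölder norm $O^*(1)$, so $\varphi(-v)$ and $\dot\varphi(-v)$ are $O^*(1)$ as well.

Let $D=\{|\zeta-s|<s/4\}$. On $\bar D$, each factor in $\varphi(\pm v)$ has modulus at most $8$. By Lemma 4,
$$s^{\sigma_3/4}P^oe^{G\sigma_3}=O(1)\quad\text{on }\partial D. \tag{6.4}$$

### 6.3 The parametrix

Set
$$P=\begin{cases}P^o\mathbf A_0(s-\zeta)^{-1}\mathbf A(s-\zeta)&\text{in }D,\\ P^o\mathsf L(\mp i)&\text{in }\{0<\pm\arg(\zeta-s)<\pi/3\}\setminus D,\\ P^o&\text{elsewhere.}\end{cases}$$
The factor $P^o\mathbf A_0^{-1}$ has no jump in $D$ and is $O(|\zeta-s|^{-1/2})$, so it is holomorphic. Hence $J_P=\mathsf U(i)$ on $(3s/4,\infty)$, and $Pe^{G\sigma_3}=O^*(1)$ for $|\zeta|\le\ell$.

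Since $G-\vartheta=O(s^2/y)$ for $|\zeta|\ge\ell$, conditions (P1) and (P2) hold. For $\zeta\le\zeta_0$,
$$M_P=v+\dot\varphi/\varphi=v-4v^{-1}\operatorname{Var}\Sigma+O^*(v^{-2}), \tag{6.5}$$
which gives (P3).

On $(-\ell,\ell)$, (6.1) bounds the entries of $e^{-G_-\sigma_3}(J-J_P)e^{G_+\sigma_3}$ as follows.

- The diagonal entries are $O^*(\tau^{-1})$.
- The upper entry is $O(e^{-2G})$ to the left of $3s/4$, and zero to the right.
- The lower entry is $O^*(\tau^{-1})$ to the left of $s/4$, and $O(\beta e^{2\operatorname{Re}G})$ to the right.

All of these are negligible, because $s^{3/2}\asymp\log t$. So are the outer parts, and the jumps on the two rays leaving $D$, where $\operatorname{Re}G=-\frac23|\zeta-s|^{3/2}$.

On $\partial D$, (5.1) and (6.4) give
$$w=s^{-\sigma_3/4}\,O(s^{-3/2})\,s^{\sigma_3/4}.$$
After a constant conjugation this is a small-norm problem. By (N2), $\mathbf e_{11}=O(s^{-1/2})$ and $\mathbf e_{12}=O(s^{-1})$. Now (3.6), (6.5) and Lemma 4 prove (b). ∎

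## 7. Proof of Theorem 2(c)

The main point of this section is uniformity as $a/b\to0$.

### 7.1 The parameters

At $a=0$ we have $\Lambda=\frac43s^{3/2}$. At fixed $s$,
$$\partial_a\Lambda=-2(b-a)K/\sqrt b,\qquad K=\tfrac12\log(b/a)+O(1).$$
So at $a=2N/\sqrt s$,
$$\log(\epsilon\sqrt a\,e^\Lambda)=2\chi_N+\tfrac32\log s+O_N(1)>0.$$
At $a=s/2$ this quantity is negative. The largest root therefore exists, and $\nu\asymp a\sqrt s\ge2N$.

At the root, $\Lambda\sim\frac13\log t$. Since $s\le Cs_*$, this forces $a/b\le1-\eta$. If $s\ge s_*/\theta$, it also forces $a\gtrsim s$, and then $\nu\asymp\log t$.

### 7.2 The phase functions

Put
$$R=\sqrt{-\zeta}\sqrt{a-\zeta}\sqrt{b-\zeta},\qquad G=\frac\Lambda2+\int_0^\zeta\frac{R(\zeta')}{\zeta'}\,d\zeta'.$$
Then
$$G_++G_-=\Lambda\ \text{ on }(0,a),\qquad G_+-G_-=-2\pi i\nu\ \text{ on }(a,b),\qquad G_++G_-=0\ \text{ on }(b,\infty).$$
The last relation makes $G$ odd in $y$ near infinity. Since $a+b=s$, it follows that $G=\vartheta+O(s^2/y)$ there.

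Fix a small $\delta>0$ and put
$$D_a=\{|\zeta-a|<\delta a\},\qquad D_b=\{|\zeta-b|<\delta b\},\qquad D_0=\{|\zeta|<(1-\delta/2)a\}\setminus \bar D_a.$$
We need four inequalities.

- **(G1)** $\operatorname{Re}G\ge\eta s^{3/2}$ on $(-\infty,(1-\delta)b]$.
- **(G2)** $\Lambda-2\operatorname{Re}G\ge\eta\nu\zeta/a$ on $[(1+\delta)a,b]$.
- **(G3)** $2\operatorname{Re}G-\Lambda\ge\eta\nu\operatorname{Re}y/\sqrt a$ in $D_0$.
- **(G4)** $\operatorname{Re}G\le0$ for $|\arg(\zeta-b)|\le\pi/3$, and $\operatorname{Re}G\le-\eta|\zeta-b|^{3/2}$ on the two boundary rays.

The first two follow by integrating along $\mathbb R$. For (G3), note that
$$dG/dy=2\sqrt{(a+y^2)(b+y^2)}$$
has real part $\gtrsim\sqrt{ab}$ when $|y|^2\le(1-\delta/2)a$. For (G4), on the ray $\zeta=b+re^{i\alpha}$ with $0\le\alpha\le\pi/3$, the argument of $-i\,dG/dr$ lies in $[3\alpha/2,2\alpha]$.

Next define
$$h=\frac{R(\zeta)}{2\pi i}\Big(\int_0^a\frac{\frac12\log(a/\zeta')}{R_+(\zeta')}\frac{d\zeta'}{\zeta'-\zeta}-\int_a^b\frac{2\pi i\nu_1}{R(\zeta')}\frac{d\zeta'}{\zeta'-\zeta}\Big),$$
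where $\nu_1$ is chosen so that $h\to0$ at infinity:
$$\nu_1=-\frac{\int_0^a\log(a/\zeta)\,|R|^{-1}d\zeta}{4\pi\int_a^b|R|^{-1}d\zeta}=-\frac18+\frac{K'}{8\pi K}\log\frac ba .$$
The evaluation uses the substitution $\zeta=a\operatorname{sn}^2(r\,|\,a/b)$ and the formula [17, §22.14]
$$\int_0^{K'}\log\operatorname{sn}(r\,|\,a/b)\,dr=-\frac\pi4K+\frac{K'}4\log\frac ba.$$
Thus $\omega=2(\nu+\nu_1)-1$.

The function $\operatorname{Re}h$ is harmonic in
$$\mathcal D=\mathbb C\setminus\big([0,a]\cup[b,\infty)\big).$$
It equals $\frac14\log(a/\zeta)$ on $(0,a)$ and $0$ on $(b,\infty)$. Let $g$ be the Green function of the complement of $[0,a]$ with pole at infinity. The maximum principle gives
$$\tfrac14\log^+(a/|\zeta|)\le\operatorname{Re}h\le\tfrac14\log(a/|\zeta|)+\tfrac14g\le\tfrac14\log^+(a/|\zeta|)+O(1). \tag{7.1}$$

### 7.3 The elliptic outer solution

**Lemma 5.** *Let $\mu=b\operatorname{dn}^2(K\omega\,|\,m)$. There is a matrix $Y$, holomorphic off $[0,\infty)$ and of determinant $1$, with jump $i\sigma_1$ on $(0,a)\cup(b,\infty)$ and jump $-e^{-i\pi\omega\sigma_3}$ on $(a,b)$. At infinity,*
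$$Y=y^{-\sigma_3/2}(\mathsf N+o(1)),\qquad \frac{Y_{22}}{Y_{12}}=y+\frac{a+b-2\mu}{2y}+O(b^{3/2}y^{-2}). \tag{7.2}$$
*Rescale to $b=1$ by replacing $Y(\zeta)$ with $b^{\sigma_3/4}Y(b\zeta)$. Then there is a constant matrix $\mathsf G$ with $|\mathsf G^{\pm1}|^2\lesssim1/a$ such that*
$$|R|\,|Y|^2\lesssim(1+|\zeta|)^2\ \text{ in }\mathbb C,\qquad|R|\,|\mathsf G^{-1}Y|^2\lesssim a(1+|\zeta|/a)^3\ \text{ for }|\zeta|\le2. \tag{7.3}$$
*The implied constants are absolute.*

*Proof.* Write $-\omega\equiv\iota\omega_0\pmod2$ with $\iota=\pm1$ and $\omega_0\in[0,1]$. The harmonic measure of $[0,a]$ in $\mathcal D$, seen from $\mu$, is
$$\int_\mu^b|R|^{-1}d\zeta\Big/\int_a^b|R|^{-1}d\zeta=\omega_0.$$

Let $\mathfrak b$ be holomorphic off $[0,\infty)$ and positive on $(-\infty,0)$, with $-\log|\mathfrak b|$ equal to the Green function of $\mathcal D$ with pole $\mu$. If $\mu\in\{a,b\}$, take $\mathfrak b=1$. Then $|\mathfrak b|=1$ on the two bands, and $\arg\mathfrak b_\pm=\pm\pi\omega_0$ on $(a,\mu)$. With $r_0=-\iota R(\mu)$, put
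$$Y=\sqrt{\frac{\mu-\zeta}{2R}}\begin{pmatrix}1&1\\[2pt] \dfrac{r_0-R}{\mu-\zeta}&\dfrac{r_0+R}{\mu-\zeta}\end{pmatrix}\mathfrak b^{\iota\sigma_3/2}.$$
The choice of $r_0$ removes the pole at $\mu$. On the upper side of the real axis, $(\mu-\zeta)/R$ has argument $\pi/2$ on the bands, $\pi$ on $(a,\mu)$, and $0$ on $(\mu,b)$. The jumps, the determinant and (7.2) follow directly.

Now let $b=1$. Compare the Green function of $\mathcal D$ with the explicit Green functions of the complements of $[1,\infty)$ and of $[0,a]$. This gives
$$|\zeta-\mu|/|\mathfrak b|\lesssim\min\Big(1+|\zeta|,\ \frac\mu a\,(a+|\zeta|)\Big).$$
We also have $|r_0|\le\mu$ and $|R|\lesssim(a+|\zeta|)(1+|\zeta|)^{1/2}$. Take
$$\mathsf G=\mathsf L(r_0/\mu)\,(\mu/a)^{\sigma_3/2},$$
and note that
$$\frac{r_0\mp R}{\mu-\zeta}-\frac{r_0}\mu=\frac{\mp R+r_0\zeta/\mu}{\mu-\zeta}.$$
These facts give (7.3) for $|\zeta-\mu|\ge\mu/2$, where $|\zeta-\mu|\gtrsim\mu+|\zeta|$.

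With the Frobenius norm, both left sides of (7.3) are subharmonic. Indeed, the jumps of $Y$ are constant unitary matrices, and both expressions are bounded at the branch points. The maximum principle extends the bounds to $|\zeta-\mu|<\mu/2$. ∎

### 7.4 The parametrix

Put $P^o=Ye^{-(G+h)\sigma_3}$. It has no jump on $(a,b)$ and has jump $i\sigma_1$ on $(b,\infty)$. Because $\epsilon\sqrt a\,e^\Lambda=1$, its jump on $(0,a)$ is
$$\begin{pmatrix}0&i/\beta\\ i\beta&0\end{pmatrix}.$$

Define conformal coordinates in $D_a$ and $D_b$, positive on $(a,b)$, by
$$\tfrac23\xi_a^{3/2}=G_\pm(a)-G,\qquad\tfrac23\xi_b^{3/2}=G-G_\pm(b)\qquad(\pm\operatorname{Im}\zeta>0).$$
After scaling, they depend continuously on $a/b\in[0,1-\eta]$. So one choice of $\delta$ works uniformly. On the two circles, $|\xi_a|^{3/2}\asymp\nu$ and $|\xi_b|^{3/2}\asymp s^{3/2}$.

With $\mathsf B=i\sigma_2\beta^{\sigma_3/2}$, set
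$$P=\begin{cases}P^o\,\mathsf U(-1/(\epsilon y))&\text{in }D_0,\\ P^o\,\mathsf B^{-1}\mathbf A_0(\xi_a)^{-1}\mathbf A(\xi_a)\,\mathsf B&\text{in }D_a,\\ P^o\,\mathbf A_0(\xi_b)^{-1}\mathbf A(\xi_b)&\text{in }D_b,\\ P^o\,\mathsf L(\mp i)&\text{in }\{0<\pm\arg(\zeta-b)<\pi/3\}\setminus D_b,\\ P^o&\text{elsewhere.}\end{cases}$$
As in Section 6, the factors to the left of $\mathbf A$ are holomorphic. Using $\epsilon y_\pm=\mp i\beta$, one finds on the real axis
$$J_P=\mathsf L(i\beta)\ \text{ on }(0,(1+\delta)a),\qquad J_P=\mathsf U(i)\ \text{ on }((1-\delta)b,\infty),$$
and $J_P=I$ elsewhere.

We claim that $Pe^{G\sigma_3}=O^*(1)$ for $|\zeta|\le\ell$. Away from $0$, this follows from (7.1), (7.3), (G3), (G4) and the maximum principle for the holomorphic factors. Near $0$, the first column is bounded by (7.1) and (7.3). The second column of $P$ has no jump there and is $O(|\zeta|^{-1/2})$, so it is holomorphic. The maximum principle on $|\zeta|\le a/(4\nu^2)$, where $G-\Lambda/2=O(1)$, completes the claim.

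Conditions (P1)–(P3) follow from (7.1)–(7.3) and (G4).

### 7.5 Estimating the error

By (3.4), (6.1), (G1), (G2) and (G4), we have $w=w_1+w_0$ with $\|w_0\|$ negligible. Here $w_1$ consists of two pieces.

- The *far piece* $w_f$ is the jump on $\partial D_b$.
- The *near piece* $w_n$ consists of the jumps on $\partial D_0\cup\partial D_a$, together with $P(\mathsf L(i\beta)-I)P^{-1}$ on the segment $[(1+\delta)a,(1-2\delta)b]$.

Each of these has the form $Y\Theta Y^{-1}$, with the following bounds.

| Contour | Size of $\Theta$ | Reason |
|---|---|---|
| $\partial D_b$ | $s^{-3/2}\lesssim1/\nu$ | (5.1), (7.1) |
| $\partial D_a$ | $1/\nu$ | (5.1), (7.1) |
| rest of $\partial D_0$ | $e^{-\eta\nu}$ | (G3) |
| the segment | $\sqrt{\zeta/a}\,e^{-\eta\nu\zeta/a}$ | (G2) |

On $\partial D_a$ we used $\mathsf B^{-1}\mathsf L(\pm i)\mathsf B=\mathsf U(-1/(\epsilon y))$ for $\pm\operatorname{Im}\zeta>0$.

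Rescale to $b=1$. By (7.3),
$$\|w_f\|_\infty\lesssim\frac1\nu,\qquad w_n=\mathsf G\tilde w\mathsf G^{-1},\qquad\|\tilde w\|_\infty\lesssim\frac1\nu,\qquad\|\tilde w\|_1\lesssim\frac a\nu.$$
The piece $w_n$ need not be small, so we treat it separately. Given a function $H$ on its support, consider
$$F_n=(H+\mathcal C_-F_n)\,w_n.$$
This is a small-norm equation for $F_n\mathsf G$. It is uniquely solvable, with $\|F_n\|_2\lesssim a^{-1}\|H\|_2$ and
$$\|F_n\|_1\lesssim|\mathsf G|\,|\mathsf G^{-1}|\big(\|\tilde w\|_1+\|\tilde w\|_2^2\big)\|H\|_\infty\lesssim\nu^{-1}\|H\|_\infty .$$
The same bounds hold for the far piece.

The two supports are at distance at least $\delta$. So the Cauchy transform maps $L^1$ of either support boundedly into $L^\infty$ of the other. The coupled equations are therefore solved by a Neumann series in $L^1$ with ratio $O(1/\nu)$, which converges if $N_0$ is large.

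It follows that $F\mapsto F-(\mathcal C_-F)w_1$ has an inverse of norm $O^*(1)$. The solution of (3.5) for $w_1$ satisfies $\|F\|_1\lesssim1/\nu$. Undoing the scaling and applying (N2), we obtain
$$\mathbf e_{11}=O(b/\nu),\qquad\mathbf e_{12}=O(\sqrt b/\nu).$$

By (3.6) and (7.2),
$$q=c_l+\frac{s-2\mu+O(b/\nu)}{2c_l\tau^2}.$$
Since $\sqrt{-x/6t}=c_l+s/(2c_l\tau^2)+O^*(\tau^{-4})$, this proves (c). ∎
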